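# Local Map Search of Optimal Length for the Placement of Flying Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how far an unmanned aerial vehicle (UAV) must search, in the worst case, for the best position from which to relay between a base station (BS) and a user shadowed by unknown obstacles. For $K$ nested propagation segments and a BS-user distance $L$, Chen and Gesbert find the global optimum for two classes of cost functions within a search length of $(2.4K-1.4)L$. We show that a length of $2\ell(K-1)L$ suffices for *every* continuous monotone cost, at a fixed altitude or in three dimensions, where $\ell\approx1.0859$ is an explicit constant. At a fixed altitude, this is the *exact* minimax search length for every $K$. When transfers between search branches are also counted, a randomized algorithm attains the same length up to an additive $O(L\log K)$. The growth with $K$ is unavoidable for amplify-and-forward relaying, but disappears for decode-and-forward relaying. Finally, if the BS link may also be obstructed, no terrain-independent bound on the flight length exists.

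## I. Introduction

A UAV can restore service to a shadowed user by acting as a relay for a distant BS [1]. In a city, the benefit depends strongly on where the UAV hovers, since a small displacement may turn a blocked link into a line-of-sight (LOS) link. Without a reliable map, the UAV has to discover such positions by flying and measuring, which consumes time and energy. Our goal is to find the least search length that guarantees the globally optimal position.

### A. Related Works

Statistical models describe blockage by an LOS probability that depends on the elevation angle [2], and give no guarantee for a particular user. Chen and Gesbert [3], [4] instead introduced a nested segmented model, in which the degree of obstruction can only grow as the UAV moves horizontally away from the user. Their algorithm alternates between radial moves and moves along cost contours. Theorems 1 and 2 of [4] state that it finds the optimum at a fixed altitude, with search length at most $(2.4K-1.4)L$. The cost must either be separable and satisfy a second-order differential inequality, or be the maximum of two per-link costs. Chen, Mitra and Gesbert [5] extended optimal search of linear length to three dimensions (3D).

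When both links can be blocked, Zheng and Chen [6] find the max-min optimum on the middle perpendicular plane with linear length. Under an additional distance condition, they find an $\epsilon$-optimal 3D position with length $O(1/\epsilon)$. Searches for several users appear in [7], [8]. These works bound the lengths of particular algorithms. We know of no matching lower bound for the nested segmented model.

### B. Challenges and Our Contributions

Two questions remain after [4]:

- **Which hypotheses are needed?** A general cost may have many local minima along a ray, which invalidates the stopping rule of [4]. It is also natural to ask whether the BS link must be unobstructed.
- **What is the shortest possible search?** Every measurement reveals one of $K$ degrees of obstruction, so one might hope to explore all segments in a single pass.

We keep the radial and contour moves of [4], but apply them to an envelope of the cost that is monotone in two suitable coordinates. Our contributions are the following.

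- We prove global optimality for every continuous monotone cost and every altitude range (Theorem 1).
- We bound the search length by $2\ell(K-1)L\approx2.172(K-1)L$, and show that no online algorithm has a smaller guarantee at a fixed altitude (Theorems 2 and 3). With randomization, the same constant is asymptotically optimal for the total flight length.
- We show that two sweeps suffice for decode-and-forward relaying at a fixed altitude, whatever the value of $K$ (Proposition 3).
- We show that the LOS hypothesis on the BS link cannot be removed (Theorem 4).

Section II gives the model and Section III the algorithms. Section IV states the theorems, Section V evaluates the bounds, and Section VI concludes. The longer proofs are in the appendices.

## II. System Model

The user is on the ground at the origin. The BS has horizontal position $\mathbf b=(L,0)$ and height $H_{\rm b}\ge0$. The UAV may serve from any position $(\mathbf y,z)$ with $\mathbf y\in\mathbb R^2$ and $H\le z\le H'$, where $H>H_{\rm b}$. Its distances to the user and the BS are $d_{\rm u}$ and $d_{\rm b}$. The setting of [4] is $H'=H$.

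### A. Channel Model for the UAV-BS Link

Except in Theorem 4, the BS link is unobstructed. Its gain $g_{\rm b}(d_{\rm b})$ is positive, continuous and nonincreasing.

### B. Channel Model for the UAV-user Link

A *terrain* is a chain of closed sets
$$\{\mathbf 0\}\subseteq E_1\subseteq\dots\subseteq E_K=\mathbb R^2,\qquad K\ge2,$$
each star-shaped about the origin. The degree of obstruction at $(\mathbf x,H)$ is $\kappa(\mathbf x)=\min\{k:\mathbf x\in E_k\}$. Thus $E_k$ is the union of the first $k$ propagation segments of [4]. Closedness ensures that an optimum exists, and no other regularity is assumed.

All obstacles lie below altitude $H$. Above this altitude, the obstruction is therefore constant along each ray from the user (cf. [5], [6]), and $(\mathbf y,z)$ has degree $\kappa(H\mathbf y/z)$. The gain under degree $k$ is $g_k(d_{\rm u})$, where $g_1\ge\dots\ge g_K$ are positive, continuous and nonincreasing. The power laws $g_k(d)=\beta_kd^{-\alpha_k}$ and $g_{\rm b}(d)=\beta_0d^{-\alpha_0}$ of [4] are a special case.

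### C. Problem Formulation and Application Examples

Let $f(g_{\rm u},g_{\rm b})$ be continuous and nonincreasing in each gain, and put $F_k(\mathbf y,z)=f(g_k(d_{\rm u}),g_{\rm b}(d_{\rm b}))$. The placement problem is
$$\mathscr P:\qquad \underset{\mathbf y\in\mathbb R^2,\ H\le z\le H'}{\text{minimize}}\quad F_{\kappa(H\mathbf y/z)}(\mathbf y,z).$$
The functions $F_k$ are known, and the terrain is unknown.

Write $S_{\rm u}=P_{\rm u}g_{\rm u}$ and $S_{\rm b}=P_{\rm b}g_{\rm b}$ for the signal-to-noise ratios (SNRs). The two examples covered by [4] are
$$f_{\rm AF}=\frac1{S_{\rm u}}+\frac1{S_{\rm b}},\qquad f_{\rm DF}=-\log_2\big(1+\min\{S_{\rm u},S_{\rm b}\}\big).$$
They represent the high-SNR outage of amplify-and-forward and the rate of decode-and-forward. We also cover, for instance, the negative end-to-end SNR $-S_{\rm u}S_{\rm b}/(S_{\rm u}+S_{\rm b}+1)$ of amplify-and-forward, which is neither separable nor a maximum of per-link costs.

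### D. Online Search

**Definition 1.** A *search* assigns to each terrain an output position and a trajectory, which is a finite sequence of rectifiable arcs at altitude $H$. It is *online* if the following holds. Whenever a second terrain has the same $\kappa$ on some neighborhood of an initial part of the trajectory, the second trajectory begins with the same part. If that part is the whole trajectory, the two trajectories and the two outputs coincide. The search is *exact* if its output always solves $\mathscr P$.

The neighborhood may be arbitrarily small. It models the infinitesimal step in the continuous-time analysis of [4]. Section III-E gives a version that uses point measurements only.

The *search length* is the sum of the lengths of the arcs, which is the quantity bounded in [4]. The *flight length* also includes the straight transfers between consecutive arcs. Neither includes the initial approach or the final move to the output.

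## III. Algorithm Designs

### A. Properties of the Optimal UAV Position

Let $\mathcal P$ be the closed disk with diameter $[\mathbf 0,\mathbf b]$, the search region of [4]. Define the *envelope*
$$G_k(\mathbf x)=\min\{F_k(\lambda\mathbf x,z):H\le z\le H',\ 0\le\lambda\le z/H\}.\tag{1}$$
It is continuous, being a minimum over a fixed compact set of parameters.

**Proposition 1.** The optimal value of $\mathscr P$ is $\min_k\min_{\mathbf x\in E_k\cap\mathcal P}G_k(\mathbf x)$. If $(k,\mathbf x)$ attains it, then any position attaining (1) is optimal.

*Proof.* If $\mathbf x\in E_k$, every position in (1) has degree at most $k$, so its true cost is at most its value of $F_k$. Conversely, let $(\mathbf y,z)$ have degree $k$, and let $\mathbf y'$ be the point of $[\mathbf 0,\mathbf y]$ nearest to $\mathbf b$. Then $\langle\mathbf y',\mathbf b-\mathbf y'\rangle\ge0$, so $\mathbf y'\in\mathcal P$. Also, $\mathbf y'$ is no farther than $\mathbf y$ from either terminal. Hence $\mathbf x=H\mathbf y'/z$ lies in $E_k\cap\mathcal P$, and $G_k(\mathbf x)\le F_k(\mathbf y',z)\le F_k(\mathbf y,z)$. ∎

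The term $k=K$ needs no measurement. Splitting $\mathcal P$ along the BS-user axis leaves $2(K-1)$ *branches*, each asking for the minimum of some $G_k$ over $E_k$ in a half-disk. By symmetry, we describe only the upper half-disk.

### B. Angle-Distance Representation

Let $(\rho,\theta)$ be polar coordinates about the user, and let $r=\|\mathbf x-\mathbf b\|$. We parameterize the upper half-disk as $\mathbf x(\theta,r)$ on
$$\mathcal Q=\{(\theta,r):0\le\theta\le\pi/2,\ L\sin\theta\le r\le L\},$$
where
$$\rho=L\cos\theta-\sqrt{r^2-L^2\sin^2\theta}=\frac{L^2-r^2}{L\cos\theta+\sqrt{r^2-L^2\sin^2\theta}}.\tag{2}$$
The first expression shows that $\rho$ decreases with $r$. The second, valid for $\theta<\pi/2$, shows that $\rho$ is nondecreasing in $\theta$. The side $r=L$ represents the user, and the side $r=L\sin\theta$ represents the semicircle. We write $G(\theta,r)$ for $G(\mathbf x(\theta,r))$.

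**Proposition 2 (Monotonicity).** Each $G_k$ is nondecreasing in both $\theta$ and $r$.

*Proof.* Increasing $r$ moves $\mathbf x$ toward the origin and shrinks the set of positions in (1).

Now let $\mathbf x=\mathbf x(\theta,r)$ and $\mathbf x'=\mathbf x(\theta',r)$ with $\theta'\le\theta$, so that $\|\mathbf x'\|\le\|\mathbf x\|$. For each position $(\lambda\mathbf x,z)$ in (1), we find a position admissible for $\mathbf x'$, at the same altitude, that is no farther from either terminal. If $\lambda\le1$, then $\lambda\mathbf x=\mathbf x(\theta,r_1)$ for some $r_1\ge r$, and we take $\mathbf x(\theta',r_1)\in[\mathbf 0,\mathbf x']$. If $\lambda\ge1$, we take $\lambda\mathbf x'$ and use
$$\|\lambda\mathbf x-\mathbf b\|^2=\lambda r^2+(\lambda^2-\lambda)\|\mathbf x\|^2+(1-\lambda)L^2.\qquad∎$$

### C. Search Trajectory Design for One Branch

Let $G$ be any continuous function on the half-disk that is nondecreasing in $\theta$ and $r$. Let $E\ni\mathbf 0$ be closed and star-shaped about the origin.

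A *staircase* is given by an angle $\Theta\in[0,\pi/2]$ and a nonincreasing function $q:[0,\Theta]\to[0,L]$ with $q(\Theta)=L\sin\Theta$. It is the curve $\mathbf x(\theta,q(\theta))$ with its jumps filled by radial segments, where $q(0-)=L$. It runs from the user to the semicircle.

A *threshold profile* is a nonincreasing right-continuous function $c:[0,\pi/2]\to(-\infty,G(\mathbf 0)]$. Given one, put
$$q(\theta)=\min\{r\in[L\sin\theta,L]:G(\theta,r)\ge c(\theta)\},\qquad \Theta=\min\{\theta:G(\theta,L\sin\theta)\ge c(\theta)\}.\tag{3}$$
Lemma 1 in Appendix A shows that (3) defines a staircase $\Gamma[c]$. We use two kinds of profile.

*1) Sweep.* The UAV flies $\Gamma[c]$ for the running record
$$c(\theta)=\min\{G(\theta',r):\theta'\le\theta,\ \mathbf x(\theta',r)\in E\}.\tag{4}$$
It thus leaves each ray at the last point where $G$ is not below the record. While the ray continues in $E$, the UAV moves outward. Otherwise it follows a contour of $G$. Lemma 2 shows that (4) can be evaluated online. This is the rule of [4] applied to the envelope, and is a continuous analogue of saddleback search in a sorted array [9].

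*2) Test.* The UAV flies $\Gamma[c]$ for a constant $c$. The test is *positive* if $E$ continues beyond $\mathbf x(\theta,q(\theta))$ on some ray $\theta<\Theta$. By Lemma 1, this happens exactly when the minimum of the branch is below $c$. A test curve is known in advance, so it can be flown in either direction.

### D. Search Trajectory Design for Arbitrary $K$

> **Algorithm 1: Envelope Sweep**
>
> 1. Compute a minimizer of $G_K$ over $\mathcal P$.
> 2. For $k=1,\dots,K-1$, sweep both half-disks with $(G,E)=(G_k,E_k)$. In each sweep, keep the first point that minimizes $G_k$ among the visited points of $E_k$.
> 3. For the best pair $(k,\mathbf x)$ found, output a position attaining (1).

Algorithm 1 measures nothing on its way back to the user. The next algorithm uses the return flights for tests. Testing subproblems in random order, and solving only those that beat the record, is an idea of Chan [10].

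> **Algorithm 2: Randomized Out-and-Back Search**
>
> 1. Set $c=\min\{G_1(\mathbf 0),\min_{\mathcal P}G_K\}$. Order the branches uniformly at random and cut the list into batches of sizes $1,2,4,\dots$, the last possibly incomplete.
> 2. For each batch:
>    - (a) Compute its test curves for the current $c$. If their number is odd, fly one and return directly to the user.
>    - (b) List the other endpoints in cyclic order on the circle $\partial\mathcal P$, and take the shorter of the two pairings of consecutive endpoints. For each pair, fly out along one curve, cross to the other, and fly back along it.
>    - (c) Sweep each branch whose test was positive, returning directly to the user each time. Then update $c$ to the best value found.
> 3. Output as in Algorithm 1.

### E. Implementation with Point Measurements

Any tolerance $\eta>0$ can be met on a branch with point measurements and finitely many updates. Store the origin and follow (3) with the constant threshold $c=G(\mathbf 0)-\eta$. Whenever $\mathbf x(\theta,q(\theta))\in E$ with $q(\theta)>L\sin\theta$, store this point, lower $c$ by $\eta$, and continue outward along the same ray to the new curve. A first such $\theta$ exists whenever there is one, because $q$ is right-continuous and $E$ is closed.

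Since $G$ is bounded, there are finitely many updates. At termination the last stored point has value $c+\eta$. Every ray $\theta<\Theta$ was left at a point outside $E$, so Lemma 1 gives $G\ge c$ on $E$. The path is again a staircase, and the length bound for a sweep holds for every $\eta$.

## IV. Global Optimality and Optimal Search Length

### A. Global Optimality

**Theorem 1 (Global Optimality).** For every continuous cost $f$ that is nonincreasing in each gain, and every altitude range $[H,H']$, Algorithm 1 is an exact online search. So is Algorithm 2, for every outcome of its random ordering.

*Proof.* See Appendix A. ∎

### B. Maximum Length of the Algorithm Trajectory

Define
$$\ell=1+\sup_{0<\theta\le\gamma\le\pi/2}\frac{\sin\theta}{\sin\gamma}\,(\gamma-\theta+\cos\gamma-1).\tag{5}$$
Numerically, $\ell\approx1.0859$. The proofs need only the following elementary estimate. With $A=\gamma+\cos\gamma-1$, we have $0\le A\le\min\{\sin\gamma,\pi/2-1\}$. The supremand is therefore at most $A^2/(4\sin\gamma)\le(\pi-2)/8$, and $\ell<1.143$.

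**Theorem 2 (Maximum Length).** On every terrain:

1. Algorithm 1 has search length at most $2\ell(K-1)L$, and flight length at most $2(\ell+1)(K-1)L$.
2. Algorithm 2 has expected flight length at most $2\ell(K-1)L+5L\lceil\log_2(2K)\rceil$.

*Proof.* See Appendix B. ∎

### C. A Matching Lower Bound

**Theorem 3 (Converse).** Let $H'=H$, $K\ge2$ and $\epsilon>0$.

1. There are power-law gains, a continuous strictly decreasing cost, and a terrain on which every exact online search has search length at least $(2\ell-\epsilon)(K-1)L$.
2. For the cost $f_{\rm AF}$, there are inverse-square gains and a terrain on which every exact online search has search length at least $1.12(K-1)L$.

*Proof.* See Appendix C. ∎

The terrain does not depend on the search, so the bound also applies to each outcome of a randomized exact search. Let $\Lambda_K$ be the supremum, over costs and gains, of the best worst-case search length of an exact online search. Define $\bar\Lambda_K$ in the same way for the expected flight length of randomized exact searches. Theorems 1–3 give the following.

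**Corollary 1 (Minimax Length).** At a fixed altitude, for every $K\ge2$,
$$\Lambda_K=2\ell(K-1)L,\qquad 0\le\bar\Lambda_K-\Lambda_K\le5L\lceil\log_2(2K)\rceil.$$

Part 2 of Theorem 3 shows that linear growth in $K$ is necessary within the first cost class of [4]. The second class, which contains $f_{\rm DF}$, behaves differently.

**Proposition 3 (Bottleneck Costs).** Let $H'=H$ and $f=\max\{f_1(g_{\rm u}),f_2(g_{\rm b})\}$, with $f_1,f_2$ continuous and nonincreasing. For every $K$, there is an exact online search of search length at most $2\ell L$.

*Proof.* Let $U(\mathbf x)=f_1(g_{\kappa(\mathbf x)}(d_{\rm u}))$ and $V(\mathbf x)=f_2(g_{\rm b}(d_{\rm b}))$. As in Proposition 1, it suffices to consider $\mathcal P$. Along an outward ray in $\mathcal P$, $U$ is nondecreasing and $V$ is nonincreasing. Moreover, $U$ is lower semicontinuous and $V$ is continuous. If $U(\mathbf 0)>V(\mathbf 0)$, the origin is optimal.

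Otherwise $E=\{\mathbf x\in\mathcal P:U\le V\}$ is closed and star-shaped, and the cost equals $V$ on $E$. For $\mathbf x\in\mathcal P\setminus E$, let $\mathbf p$ be the last point of $E$ on $[\mathbf 0,\mathbf x]$. Then $U(\mathbf x)\ge U(\mathbf y)>V(\mathbf y)$ for all $\mathbf y\in(\mathbf p,\mathbf x]$, so $U(\mathbf x)\ge V(\mathbf p)$. The optimum is therefore $\min_EV$. Membership in $E$ is read from $\kappa$, so two sweeps with $G=V$ suffice by Lemmas 2 and 3. ∎

### D. Obstruction on Both Links

Suppose now that $H'=H$ and that each link has a closed LOS region, star-shaped about its own terminal. Outside that region, the gain of the link is multiplied by $\sigma\in(0,1)$. The UAV observes the states of both links.

**Theorem 4 (Necessity of the LOS BS Link).** Let the cost be $f_{\rm AF}$ or $f_{\rm DF}$, and let $\sigma$ be sufficiently small. There is $\Delta>0$ such that every online search whose output is always within $\Delta$ of the optimal cost has unbounded flight length as the terrain varies.

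*Proof.* See Appendix D. ∎

Here $L$, the gains and the cost are all fixed. There is no conflict with [6], where the UAV can gain LOS by climbing.

## V. Numerical Results

Numerical maximization of (5) gives $\theta\approx0.2606$ and $\gamma\approx0.9273$. The corresponding staircase follows the BS-user axis for $0.678L$, a circle of radius $0.322L$ about the BS for $0.215L$, and a ray from the user for $0.193L$.

Table I evaluates the proved bounds at a fixed altitude. No simulation is involved.

**Table I.** Guaranteed search length in units of $L$, rounded up.

| Result | Costs covered | $K=2$ | $K=3$ | $K=4$ | $K=8$ |
|---|---|---|---|---|---|
| [4] | two classes | 3.40 | 5.80 | 8.20 | 17.80 |
| Theorem 2 | all monotone costs | 2.18 | 4.35 | 6.52 | 15.21 |
| Proposition 3 | bottleneck costs | 2.18 | 2.18 | 2.18 | 2.18 |

## VI. Conclusion

Continuity and monotonicity of the cost are enough for globally optimal relay placement under the nested segmented model. At a fixed altitude, the minimax search length is exactly $2\ell(K-1)L$, and the randomized minimax flight length has the same leading term. The assumption of an unobstructed BS link cannot be dropped.

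Two finer questions are not settled here. For the flight length of deterministic searches, we know only that the coefficient of $(K-1)L$ lies between $2\ell$ and $2\ell+2$. When $H'>H$, a UAV that also changes altitude during the search may achieve a smaller constant.

## Appendix A: Proof of Theorem 1

Let $G$ and $E$ be as in Section III-C, with $E$ restricted to the half-disk.

**Lemma 1.** For every threshold profile, the minima in (3) exist, $q$ is nonincreasing and right-continuous on $[0,\Theta]$, and $q(\Theta)=L\sin\Theta$. Moreover,
$$G(\theta,r)\ge c(\theta)\iff r\ge q(\theta),\tag{6}$$
and $G(\theta,r)\ge c(\Theta)$ whenever $\theta\ge\Theta$.

*Proof.* The first minimum exists because $G$ is continuous and $G(\theta,L)=G(\mathbf 0)\ge c(\theta)$. The second exists because $G(\theta,L\sin\theta)-c(\theta)$ is nondecreasing, right-continuous, and nonnegative at $\pi/2$. The value of $q(\Theta)$, the equivalence (6) and the last assertion follow from (3) and the monotonicity of $G$.

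Let $\theta<\theta'\le\Theta$. Suppose that $q(\theta)<L\sin\theta'$. Then $q(\theta)=L\sin\theta''$ for some $\theta''\in[\theta,\theta')$, and $G(\theta'',L\sin\theta'')\ge c(\theta)\ge c(\theta'')$. This contradicts the minimality of $\Theta$. Hence $(\theta',q(\theta))\in\mathcal Q$ and $G(\theta',q(\theta))\ge c(\theta')$, which gives $q(\theta')\le q(\theta)$.

Finally, letting $\theta'\downarrow\theta$ in $G(\theta',q(\theta'))\ge c(\theta')$ gives $q(\theta+)\ge q(\theta)$. ∎

On the ray $\theta$, the staircase thus covers exactly the values $q(\theta)\le r\le q(\theta-)$.

**Lemma 2.** The sweep is well defined, passes through a minimizer of $G$ over $E$, and is online.

*Proof.* The function (4) is nonincreasing and at most $G(\mathbf 0)$. If $\theta_n\downarrow\theta$, minimizers for $c(\theta_n)$ have a limit point that is admissible for $c(\theta)$, since $E$ is closed. Thus $c$ is right-continuous, and Lemma 1 applies.

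**Step A (optimality).** By (4) and (6),
$$\mathbf x(\theta,r)\in E\ \Longrightarrow\ r\ge q(\theta).\tag{7}$$
Fix $\theta\le\Theta$. Among the minimizers in (4), choose $(\theta_1,r_1)$ with the least angle. By (7), $r_1\ge q(\theta_1)$. For $\theta'<\theta_1$ we have
$$G(\theta',r_1)\le G(\theta_1,r_1)<c(\theta'),$$
so $r_1<q(\theta')$ by (6). Hence $q(\theta_1)\le r_1\le q(\theta_1-)$. The sweep therefore contains a point of $E$ of value $c(\theta)$ at an angle at most $\theta$. Call it a *witness* for $c(\theta)$. By the last assertion of Lemma 1, $c(\Theta)=\min_EG$, so a witness for $c(\Theta)$ is a minimizer.

**Step B (causality).** Let $\tilde E$ be a second closed star-shaped set that agrees with $E$ near the part of the sweep ending at $(\theta_0,r_0)$. Use tildes for its associated quantities. Call a ray $\theta$ *finished* if this part has reached $(\theta,q(\theta))$. All rays $\theta<\theta_0$ are finished.

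On a finished ray, $\tilde E$ has no point with $r<q(\theta)$. Otherwise, being star-shaped, it would have such points arbitrarily near the sweep, contradicting (7). By (6), $G\ge c(\theta)$ on the part of $\tilde E$ in this ray. The same holds on all earlier rays, so $\tilde c(\theta)\ge c(\theta)$. The witness for $c(\theta)$ has been visited and hence lies in $\tilde E$, which gives the reverse inequality. Thus $\tilde c=c$ and $\tilde q=q$ on all finished rays, and the stopping decisions there agree.

If the ray $\theta_0$ is unfinished, it remains to show that $\tilde q(\theta_0)\le r_0$. When $\mathbf x(\theta_0,r_0)\in E$, this is (7) for $\tilde E$. Otherwise no later point of the ray lies in $E$, so the witness for $c(\theta_0)$ has already been visited. Then $\tilde c(\theta_0)\le c(\theta_0)$, and $\tilde q(\theta_0)\le q(\theta_0)\le r_0$. ∎

Propositions 1 and 2 and Lemma 2 prove Theorem 1 for Algorithm 1, with ties broken by a fixed rule.

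For Algorithm 2, we always have $c\le G_1(\mathbf 0)\le G_k(\mathbf 0)$, so each test curve is defined. By Lemma 1, a branch has minimum below $c$ exactly when $E$ contains a point with $\theta<\Theta$ and $r<q(\theta)$. By star-shapedness, this is decided by any neighborhood of the test curve. Every branch that could improve the record is therefore swept, and the algorithm is online and exact. ∎

## Appendix B: Proof of Theorem 2

### A. The Longest Staircase

**Lemma 3.** The supremum of the lengths of staircases is $\ell L$.

*Proof.* Scale so that $L=1$. If $\Theta=0$, the length is $1\le\ell$, so assume $\Theta>0$. Along a staircase, $\theta$ is nondecreasing and $r$ is nonincreasing. By (2), $\rho$ is nondecreasing, so the curve is rectifiable. Parameterize it by arc length.

Let $\gamma\in[0,\pi/2]$ be the angle between the outward ray and the direction to the BS, so that
$$r\sin\gamma=\sin\theta,\qquad r\cos\gamma=\cos\theta-\rho.$$
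Almost everywhere, $\dot\rho=\cos\chi$ and $\rho\dot\theta=\sin\chi$ for some $\chi\in[0,\pi/2]$. Differentiating $r^2=\rho^2+1-2\rho\cos\theta$ gives $\dot r=-\cos(\gamma+\chi)$. Since $\dot r\le0$, we get $\chi\le\pi/2-\gamma$. Consequently,
$$1=\cos\chi+\tan\frac\chi2\,\sin\chi\le\dot\rho+\tau\rho\dot\theta,\qquad \tau=\tan\Big(\frac\pi4-\frac\gamma2\Big)=\sqrt{\frac{r-\sin\theta}{r+\sin\theta}}.$$
By (2), $\tau\rho=\tau\cos\theta-r+\sin\theta$. The curve ends at $\rho=\cos\Theta$, and $q$ has at most countably many jumps. Integration therefore yields
$$\text{length}\le1+\int_0^\Theta J(\theta,q(\theta))\,d\theta,\qquad J(\theta,r)=\cos\theta\sqrt{\frac{r-\sin\theta}{r+\sin\theta}}-r.\tag{8}$$

We next show that replacing $q$ by its mean $\bar r\in[\sin\Theta,1]$ cannot decrease the integral. The function $J$ is concave in $r$. For $0<\theta<\Theta$ and $a=\sin\theta$,
$$D(\theta):=\frac{\partial J}{\partial r}(\theta,\bar r)=\frac{a}{\bar r+a}\sqrt{\frac{1-a^2}{\bar r^2-a^2}}-1.$$
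Both factors are nondecreasing in $a$, because $\bar r\le1$. Choose $\theta_0\in(0,\Theta)$ such that $q\ge\bar r$ before $\theta_0$ and $q\le\bar r$ after it. Then
$$J(\theta,q(\theta))-J(\theta,\bar r)\le D(\theta)(q(\theta)-\bar r)\le D(\theta_0)(q(\theta)-\bar r),$$
and the right side integrates to zero.

Define $\bar\gamma\in[\Theta,\pi/2]$ by $\bar r\sin\bar\gamma=\sin\Theta$. Then
$$\int_0^\Theta J(\theta,\bar r)\,d\theta=\int_0^{\sin\Theta}\frac{\bar r-a}{\sqrt{\bar r^2-a^2}}\,da-\bar r\Theta=\bar r(\bar\gamma-\Theta+\cos\bar\gamma-1).$$
By (5) and (8), the length is at most $\ell$.

Conversely, the staircase with $q=\bar r$ on $[0,\Theta)$ consists of an axial segment, a circular arc about the BS, and a radial segment. Its length is
$$(1-\bar r)+\bar r(\bar\gamma-\Theta)+\bar r\cos\bar\gamma,\tag{9}$$
and the supremum of (9) is $\ell$. ∎

### B. Lengths of the Two Algorithms

Algorithm 1 flies $2(K-1)$ staircases, and each return to the user has length at most $L$. This proves part 1.

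Algorithm 2 tests each branch once, for a total length of at most $2\ell(K-1)L$. Consider the additional flight in batch $j=0,1,\dots$. Step (a) adds at most $L$. The two pairings in step (b) together have length at most the circumference $\pi L$, so the shorter adds at most $\pi L/2$.

A branch in batch $j$ tests positive only if its minimum is strictly smaller than those of all $2^j-1$ branches in earlier batches. By symmetry, this has probability at most $2^{-j}$. The batch has at most $2^j$ branches, so step (c) adds at most $(\ell+1)L$ in expectation.

The expected overhead per batch is thus at most $(2+\pi/2+\ell)L<5L$. There are at most $\lceil\log_2(2K)\rceil$ batches, which proves part 2. ∎

## Appendix C: Proof of Theorem 3

Scale so that $L=1$, and omit the fixed altitude from the notation.

### A. Contours That Must Be Visited

**Lemma 4.** Let $\Phi_s(\mathbf x)$, $s\ge0$, be jointly continuous, symmetric about the BS-user axis, strictly increasing in $s$, and nonnegative everywhere for large $s$. Let $\mathcal C$ be a continuous arc $\rho=\varrho(\theta)>0$ over a compact interval $I\subset(0,\pi/2)$. Suppose that

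- $\Phi_0\ge0$ when $\theta\in I$ and $0\le\rho\le\varrho(\theta)$;
- $\Phi_0=0$ and $\partial_\rho\Phi_0<0$ on $\mathcal C$;
- $\partial_\rho\Phi_s$ is jointly continuous for $\mathbf x$ near $\mathcal C$ and small $s$.

Let $A$ be less than the length of $\mathcal C$. Then there are $0<s_1<\dots<s_K$ and a terrain on which every exact online search for the costs $F_k=\Phi_{s_k}$ has search length at least $2(K-1)A$.

*Proof.* By compactness, there is a band $\varrho(\theta)\le\rho\le\varrho(\theta)+h$, $\theta\in I$, on which $\partial_\rho\Phi_s$ is below a negative constant for all small $s$. For small $s>0$, $\Phi_s$ is positive on the inner edge of the band and negative on the outer edge. Its zeros in the band form a continuous graph over $I$, which converges uniformly to $\mathcal C$ as $s\to0$. On each ray, this zero is the first zero of $\Phi_s$.

By lower semicontinuity of length, we can choose $s_1<\dots<s_{K-1}$ so that these graphs $\mathcal C_1,\dots,\mathcal C_{K-1}$ all have length at least $A$. They are disjoint, because $\Phi_s$ increases strictly with $s$. Choose $s_K$ so large that $F_K\ge0$, and define
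$$E_k=\{\mathbf x:F_k\ge0\text{ on }[\mathbf 0,\mathbf x]\}.$$
This is a terrain, every position has nonnegative true cost, and $\mathcal C_k\subset E_k$.

Suppose that the trajectory on this terrain misses a point $\mathbf p\in\mathcal C_k$. The trajectory is compact. For small $\delta>0$, the segment $N=[\mathbf p,(1+\delta)\mathbf p]$ is therefore disjoint from it. We may also assume that $F_k<0$ on $N\setminus\{\mathbf p\}$, and that the output is not in $N\setminus\{\mathbf p\}$.

Add $N$ to each $E_j$ with $j\ge k$. The result is a terrain whose degree of obstruction has changed only on $N\setminus\{\mathbf p\}$. By Definition 1, the output is unchanged, and its cost is still nonnegative. But the new optimum is negative, contradicting exactness.

The trajectory thus contains all the arcs $\mathcal C_k$ and, by the same argument, their mirror images. These are $2(K-1)$ disjoint simple arcs. The search length is at least the one-dimensional Hausdorff measure of their union, which is at least $2(K-1)A$. ∎

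### B. Proof of Part 1

Choose a staircase of the form (9), with $0<\Theta<\pi/2$, whose length exceeds $\ell-\epsilon/2$. Approximate it by the graph of a $C^1$ function $q:[0,\Theta]\to(\sin\Theta,1)$ with $q'<0$. Specifically, take $q(0)$ near $1$, $q(\Theta)$ near $\sin\Theta$, and $q$ near $\bar r$ outside two short end intervals. By lower semicontinuity of length, we may assume that the curve $\mathbf x(\theta,q(\theta))$ still has length greater than $\ell-\epsilon/2$ over some compact interval $I\subset(0,\Theta)$. Let $\mathcal C$ be this arc.

Put $\varrho(\theta)=\|\mathbf x(\theta,q(\theta))\|$ for $\theta\in[0,\Theta]$. By (2), $\varrho'>0$ and $\varrho(0)=1-q(0)>0$. Define a continuous strictly decreasing function $w$ on $[0,\infty)$ by
$$w(\rho)=1-\rho\quad(\rho\le\varrho(0)),\qquad w(\varrho(\theta))=q(\theta)\quad(0\le\theta\le\Theta),$$
continued with slope $-1$ beyond $\varrho(\Theta)$. It is $C^1$ on $(\varrho(0),\varrho(\Theta))$. Set
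$$\Phi_s(\mathbf x)=r-w\Big(\sqrt{(1+s)(\rho^2+H^2)-H^2}\Big).\tag{10}$$

We check the hypotheses of Lemma 4. The family increases strictly with $s$. It is nonnegative for large $s$, since $\Phi_s\ge-w(H\sqrt s)$. Also, $\Phi_0=r-w(\rho)$ vanishes on $\mathcal C$. For $\rho\le\varrho(0)$, the triangle inequality gives $\Phi_0\ge0$. For $\rho=\varrho(\theta')$ with $\theta'\le\theta$, we have $r\ge q(\theta')=w(\rho)$, because $r$ increases with the angle at fixed $\rho$. Finally, differentiating $\Phi_0=0$ along $\mathcal C$ gives
$$\partial_\rho\Phi_0=-\frac{\varrho(\theta)\sin\theta}{q(\theta)\,\varrho'(\theta)}<0.$$
The required continuity of $\partial_\rho\Phi_s$ follows from that of $w'$. Lemma 4 applies with $A=\ell-\epsilon/2$.

It remains to realize (10) in the channel model. Take any exponent $\alpha>1$ and put $g_k(d)=(1+s_k)^{-\alpha/2}d^{-\alpha}$. The second term of (10) becomes $-w\big((g_{\rm u}^{-2/\alpha}-H^2)^{1/2}\big)$, a continuous strictly decreasing function of $g_{\rm u}$ that does not depend on $k$. For any power-law BS gain, $r$ is a continuous strictly decreasing function of $g_{\rm b}$. Extend both functions to larger gains with slope $-1$, and let $f$ be their sum. Then $F_k=\Phi_{s_k}$. ∎

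### C. Proof of Part 2

Take inverse-square gains. After an increasing affine change of the cost, $f_{\rm AF}$ gives $F_k=\Phi_{s_k}$, where
$$\Phi_s=r^2-0.65^2+s(\rho^2+H^2),\qquad s_k=\frac{P_{\rm b}\beta_0}{P_{\rm u}\beta_k}.$$
Any increasing positive sequence $(s_k)$ arises from some choice of the $\beta_k$. The part of the circle $r=0.65$ in the open upper half-disk has length $0.65\arccos0.65>0.56$. On it, $\partial_\rho\Phi_0=2(\rho-\cos\theta)<0$. Lemma 4 applies to a compact subarc with $A=0.56$. ∎

## Appendix D: Proof of Theorem 4

Scale so that $L=1$. For either cost, the double-LOS costs on the box $B=[1/4,3/4]\times[0,1]$ have a maximum $M<\sup f$. As $\sigma\to0$, the cost of a position with a blocked link tends to $\sup f$, uniformly in the position. For small $\sigma$, we can thus choose $\Delta>0$ such that all these positions cost more than $M+\Delta$.

Suppose that a search is always within $\Delta$ of the optimum and has flight length at most $\Lambda$. Put
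$$\xi(y)=\tfrac12+\tfrac14\sin\ln(|y|+\nu),\qquad Z=\{(\xi(y),y):0\le y\le1\}\subset B.$$
The total variation of $\xi$ on $[0,1]$ tends to infinity as $\nu\downarrow0$. Fix $\nu>0$ such that $Z$ is longer than $\Lambda$.

For $h=\xi$ or $h=1-\xi$, and $y\ne0$, we have $h(y)-yh'(y)\ge\frac12-\frac{\sqrt2}4>\frac18$. Hence $(h(ty)-\frac18)/t$ is nonincreasing in $t\in(0,1]$, and
$$h(ty)\ge t\,h(y)+\frac{1-t}8,\qquad 0\le t\le1.\tag{11}$$
For $0<\delta<1/8$, take the LOS regions
$$E_{\rm u}=\{\mathbf x:x_1\le\xi(x_2)-\delta\},\qquad E_{\rm b}=\{\mathbf x:x_1\ge\xi(x_2)+\delta\}.$$
They are closed and disjoint. By (11), they are star-shaped about $\mathbf 0$ and $\mathbf b$, respectively.

Given $\mathbf p\in Z$, form a second terrain by adding $[\mathbf 0,\mathbf p]$ to $E_{\rm u}$ and $[\mathbf b,\mathbf p]$ to $E_{\rm b}$. Its optimal cost is at most $M$. By (11), the points $t\mathbf p$ and $\mathbf b+t(\mathbf p-\mathbf b)$ already lie in the respective regions when $1-t\ge8\delta$. Both segments have length at most $5/4$, so the two terrains differ only within distance $10\delta$ of $\mathbf p$.

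If both the trajectory and the output on the first terrain were farther than $10\delta$ from $\mathbf p$, the search would return the same blocked position on the second terrain. Its error would exceed $\Delta$. So, on the first terrain, the flight path together with the output comes within $10\delta$ of every point of $Z$.

Now let $\delta\to0$. The flight paths come near $Z$ and have length at most $\Lambda$, so they stay in a bounded set. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path of length at most $\Lambda$. Along a further subsequence, the outputs converge or tend to infinity. The limit path then contains all of $Z$ except possibly one point. This contradicts the choice of $\nu$. ∎
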